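\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\W}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alemma}{Lemma}[section]

\title[Poisson processes for general subshifts]
{Poisson processes for general subshifts and a logarithmic gluing threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be the equilibrium state of a H\"older potential on a mixing shift of finite type, and let $Y$ be a proper subshift. Record the times at which the next $n$ symbols of a $\mu$-random point form a word of $Y$. Chazottes, Coelho and Collet showed that, if $Y$ is mixing and of finite type, these times converge after rescaling to a Poisson process with geometric marks. We prove the same law whenever typical words of $Y$ of length at most $n$ can be joined through gaps of length $o(\log n)$. This covers mixing sofic shifts, shifts with specification and all $\beta$-shifts. The threshold is optimal: every non-decreasing gap function which is not $o(\log n)$ admits a mixing subshift with no limit law. For arbitrary $Y$ we give a necessary and sufficient condition for the geometric law, and we determine the closure of the set of possible mark distributions.
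\end{abstract}

\maketitle

\section*{Introduction}

An orbit which comes close to an invariant set stays close for a while. Visits to small neighbourhoods of such a set therefore arrive in clusters, and their limit is expected to be a marked Poisson process. Chazottes, Coelho and Collet~\cite{CCC} proved this for a mixing subsystem of finite type. The marks are then geometric with ratio $e^{P_*}$, where $P_*$ is the pressure of the subsystem minus that of the whole system. Periodic subsystems of finite type were studied in~\cite{CCC2}, dynamically defined Cantor sets in~\cite{FFRS}, and finite type subsystems of countable Markov shifts in~\cite{BT}. For general null sets, compound Poisson limits were obtained in~\cite{HV,GHV} on the assumption that the cluster statistics converge. The present paper is about when they do, and to what.

Let $Y$ be any proper subshift of a mixing shift of finite type, and let $\mu$ be the equilibrium state of a H\"older potential on the latter. Let $\Delta_n$ be the set of points whose first $n$ symbols form a word of $Y$. We write $\tau_n$ and $\tau_n^e$ for the point processes of visits and of entrances to $\Delta_n$, with time multiplied by $\mu(\Delta_n)$. We say that \emph{the geometric law holds} if $\tau_n$ converges in law to the marked Poisson process with parameters
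\[
 \lambda=1-e^{P_*},\qquad \pi_j=(1-e^{P_*})\,e^{(j-1)P_*}\quad(j\ge1),
\]
and $\tau_n^e$ converges in law to the Poisson process with parameter $\lambda$.

We prove that the geometric law holds if any two words of $Y$ of length at most $n$ can be joined through a gap of length $f(n)=o(\log n)$. It is even enough that four independent random words can be so joined with probability tending to one (Theorem~\ref{thm:main}). Conversely, for every non-decreasing $f$ which is not $o(\log n)$ there is a mixing example with gap function $f$ for which $\tau_n$ does not converge (Theorem~\ref{thm:sharp}).

Two further results need no hypothesis on $Y$. The geometric law holds if and only if $\mu(\Delta_{n+1})/\mu(\Delta_n)$ converges and the minimal forbidden words of length $n$ have measure $o(\mu(\Delta_n))$ (Theorem~\ref{thm:crit}). Every limit of $\tau_n$ satisfies $\pi_j\le(1-e^{P_*})\sum_{i\ge j}\pi_i$, and these inequalities describe exactly the closure of the set of possible mark distributions (Theorem~\ref{thm:marks}).

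The main difficulty is the convergence of $\mu(\Delta_{n+1})/\mu(\Delta_n)$. Results of this type are known from transfer operators for $\beta$-shifts~\cite{Wal,CT}, and for word counts in synchronised, entropy minimal shifts whose measure of maximal entropy is mixing~\cite{GP}. Our hypothesis supplies no such structure. We show instead that a suitable stationary measure carries only $o(\log n)$ information across any site. There are about $\log n$ dyadic scales, so at most of them the two ends of a random word have a universal distribution, and this distribution determines the ratio. The threshold $o(\log n)$ was identified by Pavlov~\cite{Pav} for a different question, the uniqueness of equilibrium states.

Section~\ref{sec:lap} treats arbitrary subshifts. Section~\ref{sec:glue} introduces the gluing hypothesis and the stationary measure, and Section~\ref{sec:limit} proves the limit law. The estimates over scales and the examples are in the appendices.

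\section{Laplace transforms and cluster sizes}\label{sec:lap}

Let $(\Sigma_A^+,T)$ be an irreducible and aperiodic shift of finite type on a finite alphabet $V$, and let $\mu$ be the equilibrium state of a H\"older potential $\varphi$. We write $[w]$ for the cylinder of a word $w$, and $x_{[i,j)}=x_i\cdots x_{j-1}$. We use the following standard facts (see~\cite{Bow}). There are $C>1$ and $0<\gamma<1$ such that, for allowable words $uvw$,
\begin{equation}\label{eq:gibbs}
 \mu[u]\ge C^{-|u|},\quad C^{-1}\le\frac{\mu[uv]}{\mu[u]\mu[v]}\le C,\quad
 \Big|\log\frac{\mu[uvw]\,\mu[v]}{\mu[uv]\,\mu[vw]}\Big|\le C\gamma^{|v|}.
\end{equation}
Moreover, if $B$ depends on the first $m$ symbols and $B'$ is Borel, then
\begin{equation}\label{eq:psi}
 |\mu(B\cap T^{-m-k}B')-\mu(B)\mu(B')|\le C\gamma^k\mu(B)\mu(B').
\end{equation}

Let $Y\subsetneq\Sigma_A^+$ be non-empty and closed, with $TY=Y$. Let $\W_n$ be the set of its words of length $n$ and $\W=\bigcup_{n\ge0}\W_n$. Put
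\[
 \Delta_n=\{x: x_{[0,n)}\in\W\},\qquad a_n=\mu(\Delta_n),\qquad \alpha=e^{P_*},
\]
where $P_*=P(\varphi|_Y)-P(\varphi)<0$. The Gibbs property gives $a_n^{1/n}\to\alpha$. By~\eqref{eq:gibbs} we have $a_{m+n}\le Ca_ma_n$, hence $a_n\ge\alpha^n/C$, and also
\begin{equation}\label{eq:pair}
 C^{-2}a_n\le a_{n+1}\le a_n,\qquad \mu(\Delta_n\cap T^{-k}\Delta_n)\le Ca_n\,a_{\min(k,n)}.
\end{equation}

Call $k$ a \emph{visit} if $T^kx\in\Delta_n$, and an \emph{entrance} if in addition $k-1$ is not a visit. Then $\tau_n$ and $\tau_n^e$ are the sums of the Dirac masses $\delta_{ka_n}$ over the visits and the entrances $k\ge1$. The marked Poisson process with parameters $(\lambda,\pi)$ gives independent weights of law $\pi$ to the points of a Poisson process of rate $\lambda$.

Choose $L=L_n\in[n^2,2n^2]$. Let $S_n$ and $S_n^e$ count the visits and the entrances in $[1,L]$, and put
\[
 \kappa_n(j)=\frac{\mu(S_n=j)}{La_n},\qquad \kappa^e_n(j)=\frac{\mu(S^e_n=j)}{La_n}\qquad(j\ge1).
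\]
By stationarity and~\eqref{eq:pair},
\begin{equation}\label{eq:mom}
 \sum_jj\kappa_n(j)=1,\qquad
 \sum_jj(j-1)\kappa_n(j)\le\frac2{a_n}\sum_{k=1}^{L}\mu(\Delta_n\cap T^{-k}\Delta_n)=O(1).
\end{equation}
Since $S^e_n\le S_n$, the second moments of $\kappa_n^e$ are bounded too. The first lemma is the usual blocking argument; compare~\cite{HV,GHV}.

\begin{lemma}\label{lem:lap}
The process $\tau_n$ converges in law if and only if $\kappa_n(j)$ converges for every $j$. The limit is then marked Poisson, with $\lambda\pi_j=\lim\kappa_n(j)$. The same holds for $\tau_n^e$ and $\kappa_n^e$.
\end{lemma}

\begin{proof}
Let $g\ge0$ be continuous with compact support. Cut time into blocks of length $L$ separated by gaps of length $2n$. The gaps contribute $O(n/L)$ to $\E\tau_n(g)$. If $X_i$ is the contribution of block $i$ to $\tau_n(g)$, then~\eqref{eq:psi}, applied one block at a time, gives
\[
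 \Big|\E\prod_ie^{-X_i}-\prod_i\E e^{-X_i}\Big|\le C\gamma^n\sum_i\E(1-e^{-X_i})=O(\gamma^n).
\]
Replacing $g$ by a constant on each block costs $o(1)$ in total. Since $La_n\to0$, we are left with a Riemann sum, and
\[
 -\log\E e^{-\tau_n(g)}=\sum_j\kappa_n(j)\int_0^\infty(1-e^{-jg(t)})\,dt+o(1).
\]
By~\eqref{eq:mom}, every subsequence of $(\kappa_n)$ has a further subsequence converging together with its first moment. Along it the Laplace functionals converge to that of a marked Poisson process, and different limits of $\kappa_n$ give different processes. The argument for entrances is identical.
\end{proof}

A \emph{minimal forbidden word} is an allowable word outside $\W$ whose proper subwords all lie in $\W$. Let $m_n$ be the total $\mu$-measure of those of length $n$. Consider the conditions

\smallskip
\noindent\textbf{C.1} (Few forbidden words) $m_n/a_n\to0$.

\noindent\textbf{C.2} (Ratio limit) $a_{n+1}/a_n$ converges, necessarily to $\alpha$.

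\begin{theorem}\label{thm:crit}
For every $Y$ the following are equivalent: \textup{(a)} conditions \textup{C.1} and \textup{C.2} hold; \textup{(b)} the geometric law holds; \textup{(c)} $\tau_n^e$ converges in law to a Poisson process.
\end{theorem}

\begin{proof}
Note first that
\begin{equation}\label{eq:ent}
 \sum_jj\kappa_n^e(j)=1-\frac{a_{n+1}+m_{n+1}}{a_n}.
\end{equation}
Assume (a), and let $B_{n,k}=(\Delta_n\cap T^{-k}\Delta_n)\setminus\Delta_{n+k}$. If $x\in B_{n,k}$, then $x_{[0,n+k)}$ contains a minimal forbidden word lying in neither $[0,n)$ nor $[k,n+k)$. For fixed $k$ this gives $\mu(B_{n,k})\le k\sum_{|i|\le k}m_{n+i}=o(a_n)$. By~\eqref{eq:pair} and dominated convergence, $\sum_{k\le L}\mu(B_{n,k})=o(a_n)$.

Hence, outside a set of measure $o(La_n)$, any two visits $k<k'$ in $[1,L]$ satisfy $T^kx\in\Delta_{n+k'-k}$. For such $x$ the visits form an interval, $S_n^e\le1$, and
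\[
 (S_n-j)^+=\#\{1\le k\le L-j: T^kx\in\Delta_{n+j}\}.
\]
Both sides are always at most $S_n$. By~\eqref{eq:mom} and Cauchy--Schwarz, the integral of $S_n$ over the exceptional set is $o(La_n)$. Therefore $\sum_i(i-j)^+\kappa_n(i)\to\alpha^j$ for all $j\ge0$, and second differences give $\kappa_n(j)\to(1-\alpha)^2\alpha^{j-1}$. Also $\sum_{j\ge2}j\kappa_n^e(j)\to0$, so $\kappa_n^e(1)\to1-\alpha$ by~\eqref{eq:ent}. This proves (b), which contains (c).

Assume (c). Let $F_n$ be the event that $x_{[1,n+1)}$ is minimal forbidden while $0$ and $2$ are visits. Words of $Y$ extend in both directions, so $\mu(F_n)\ge C^{-4}m_n$. Fix $J\ge1$. On $T^{-J}F_n$ the time $J+2$ is an entrance, and there is another entrance in $[1,J]$ unless $x\in\Delta_n\cap T^{-J}\Delta_n$. Translating this event along the block gives
\[
 \sum_{j\ge2}j\kappa^e_n(j)\ge\frac{L-J-2}{L}\Big(C^{-4}\frac{m_n}{a_n}-Ca_J\Big).
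\]
The left side tends to zero by Lemma~\ref{lem:lap} and the bound on second moments. As $J$ is arbitrary, C.1 holds. Then C.2 follows from~\eqref{eq:ent}.
\end{proof}

\begin{theorem}\label{thm:marks}
\textup{(i)} If $\tau_n$ converges in law, its marks satisfy
\begin{equation}\label{eq:haz}
 \pi_j\le(1-\alpha)\sum_{i\ge j}\pi_i\qquad(j\ge1).
\end{equation}
Moreover $\lambda\le1-\alpha$, with equality if and only if $\pi_j=(1-\alpha)\alpha^{j-1}$ for all $j$.

\textup{(ii)} Let $0<\alpha<1$ and let $\pi$ be a probability on $\N$ satisfying~\eqref{eq:haz}. There are Bernoulli measures and subshifts with $e^{P_*}=\alpha$ for which $\tau_n$ converges, with mark distribution arbitrarily close to $\pi$ in total variation.
\end{theorem}

\begin{proof}
Use the block length $L=(n+1)^2$ for $\Delta_{n+1}$ and $L+1$ for $\Delta_n$. Any $j$ visits to $\Delta_{n+1}$, together with the time following the last one, are $j+1$ visits to $\Delta_n$. Hence
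\[
 La_{n+1}\sum_{i\ge j}\kappa_{n+1}(i)\le(L+1)\,a_n\sum_{i>j}\kappa_n(i).
\]
Since $\limsup a_{n+1}/a_n\ge\alpha$, we obtain~\eqref{eq:haz}. Thus $\sum_{i\ge j}\pi_i\ge\alpha^{j-1}$, and these tails sum to $1/\lambda$ by~\eqref{eq:mom}. This proves (i). Part (ii) is proved in Appendix~\ref{app:marks}.
\end{proof}

\section{Gluing and a stationary reference measure}\label{sec:glue}

We say that words $u_1,\dots,u_r$ can be \emph{joined with gap $k$} if there are words $g_i$ of length exactly $k$ with $u_1g_1u_2\cdots g_{r-1}u_r\in\W$. Put
\[
 p(w)=\alpha^{-|w|}\mu[w]\quad(w\in\W),\qquad p(w)=0\quad(w\notin\W),\qquad b_n=\alpha^{-n}a_n.
\]
Then $\mu_n=p/b_n$ is a probability on $\W_n$, namely the law of $x_{[0,n)}$ given $\Delta_n$. Our hypothesis is the following.

\smallskip
\noindent\textbf{G} (Sublogarithmic gluing) There is $f(n)=o(\log n)$ such that independent words with laws $\mu_{n_1},\dots,\mu_{n_4}$ can be joined with gap $f(n)$ with probability $1-o(1)$, uniformly in $0\le n_1,\dots,n_4\le n$.

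\begin{proposition}\label{prop:classes}
Hypothesis \textup{G} holds in each of the following cases.
\begin{itemize}
\item[(i)] Any two words of $Y$ of length at most $n$ can be joined with gap $f(n)=o(\log n)$. This includes all subshifts with specification, in particular mixing sofic shifts.
\item[(ii)] Every word of $Y$ factors as $cgc'$ with $c\in\cC^p$, $g\in\cG$, $c'\in\cC^s$, where $\cC^p,\cG,\cC^s\subset\W$ contain the empty word and $\sum_{c\in\cC^p\cup\cC^s}p(c)<\infty$. Moreover, for each $m\ge0$ there is $k_m$ such that any finite number of words from
\[
 \cG(m)=\{cgc'\in\W: |c|,|c'|\le m\}
\]
can be joined with gap $k_m$.
\item[(iii)] $Y$ is a $\beta$-shift.
\end{itemize}
\end{proposition}

\begin{proof}
In case (i), for large $n$ any four words can be joined successively with gap $f(5n)$.

Case (ii) is the setting of Climenhaga and Thompson~\cite{CT}. Joining $r$ words of $\cG\cap\W_n$ gives $b_{rn}\ge(c_0\,p(\cG\cap\W_n))^r$ with a constant $c_0>0$. Letting $r\to\infty$ shows that $p(\cG\cap\W_n)\le1/c_0$. By~\eqref{eq:gibbs} and $b_n\ge1/C$, it follows that $\mu_n(\W\setminus\cG(m))$ is at most a constant times $\sum_{|c|>m}p(c)$, the sum being over $\cC^p\cup\cC^s$. This tends to zero as $m\to\infty$, uniformly in $n$. Take $f(n)=k_{m(n)}$ with $m(n)\to\infty$ slowly enough.

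Sofic $\beta$-shifts fall under (i). For the others, the conditions in (ii) are proved for every H\"older potential in~\cite[\S3.1 and Proposition~3.1]{CT}, with $\cC^p$ trivial and $\cC^s$ the set of prefixes of the $\beta$-expansion of $1$.
\end{proof}

We assume G until Theorem~\ref{thm:main}. From now on $N\to\infty$, and other parameters may depend on $N$ arbitrarily within their stated ranges. The letter $K$ denotes a quantity of size $N^{o(1)}$, which may change from line to line.

Put $M=N^2$ and $k=f(M)$. Concatenate independent words of law $\mu_M$, with no gaps, and choose the phase uniformly among the $M$ possibilities. This defines a stationary probability $\nu$ on $V^{\Z}$. It need not be supported on $Y$, but $\nu[w]>0$ for every $w\in\W$ with $|w|\le M$. In this section and in Appendix~\ref{app:scales}, $\E$ denotes expectation under $\nu$.

\begin{lemma}\label{lem:upper}
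We have $C^{-1}\le b_n\le n^{o(1)}$. Moreover
\begin{equation}\label{eq:upper}
 \nu(x_{[0,6N)}\notin\W)\le6/N,\qquad \nu[w]\le Kp(w)\quad(w\in\W,\ |w|\le6N).
\end{equation}
\end{lemma}

\begin{proof}
For large $n$, G and~\eqref{eq:gibbs} give $a_{2n}\ge a_{2n+f(n)}\ge\frac12C^{-f(n)-2}a_n^2$. So $\log b_n\le\frac12\log b_{2n}+o(\log n)$. Iterating, and using $\log b_n=o(n)$, we get $\log b_n\le o(\log n)$.

A window which meets only one block carries a word of $\W$, which gives the first part of~\eqref{eq:upper}. The probability of seeing $w$ at a given place inside a block is at most $C^2p(w)b_ib_j/b_M\le Kp(w)$, where $i+j=M-|w|$. If $w=w'w''$ straddles two blocks, the probability is at most $Kp(w')p(w'')\le Kp(w)$.
\end{proof}

For a probability $\rho$ and a finite measure $\xi$, both depending on $N$, write $\rho\prec\xi$ if $\rho(B)\le K\xi(B)+o(1)$ uniformly in $B$. Truncating the density shows that $\rho$ is then at total variation distance $o(1)$ from a probability bounded by $K\xi$. We call $\rho$ \emph{tame} if $\rho\prec\nu$. For a law on finitely many sites, this refers to the corresponding marginal of $\nu$. An event of $\nu$-probability at most $N^{-c}$, with $c>0$ fixed, has probability $o(1)$ under every tame measure.

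On finite sets we shall use two further facts.
\begin{itemize}
\item[(T1)] If $\rho\prec\xi$ and $\xi'$ has mass at most $K$, then $\xi'\le K\xi$ pointwise outside a set of $\rho$-measure $o(1)$.
\item[(T2)] If $\rho\prec\xi'_1\times\xi'_2$, where each $\xi_i'$ has mass at most $K$, and the marginals of $\rho$ satisfy $\rho_i\prec\xi_i$, then $\rho\prec\xi_1\times\xi_2$.
\end{itemize}
For (T1), note that $\xi\{\xi'>K'\xi\}\le K/K'$, and take $K'=N^{o(1)}$ large enough. For (T2), apply (T1) to each marginal.

\begin{lemma}\label{lem:tame}
Let $n_1,n_2\le3N$. Independent words of laws $\mu_{n_1}$ and $\mu_{n_2}$, placed with $k$ or $k+1$ empty sites between them, have a tame joint law.
\end{lemma}

\begin{proof}
Consider first the gap $k$. Choose $j$ uniformly in $[0,M/2)$ and put $j'=M-j-n_1-n_2-3k$. Let $w,w'$ be independent with laws $\mu_j,\mu_{j'}$. By G and Markov's inequality, for all pairs $(u,v)$ outside a set of $\mu_{n_1}\times\mu_{n_2}$-measure $o(1)$, the words $w,u,v,w'$ can be joined with gap $k$ with probability at least $1/2$.

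The joined word has length $M$, and by~\eqref{eq:gibbs} its $\mu_M$-probability is at least $K^{-1}\mu_j(w)\mu_{n_1}(u)\mu_{n_2}(v)\mu_{j'}(w')$. Each $j$ corresponds to one phase of the blocks. Summing over $j,w,w'$ shows that $\nu$ gives such a pair $(u,v)$ probability at least $K^{-1}\mu_{n_1}(u)\mu_{n_2}(v)$.

For the gap $k+1$, extend the first word by one symbol within $\W$. The extended word has law at most $C^2\mu_{n_1+1}$, and the argument above applies to it.
\end{proof}

Define
\[
 W(i,j)=\frac{p(x_{[i,j)})}{\nu[x_{[i,j)}]},\qquad
 Z(i,c,j)=\frac{\nu[x_{[i,c)}]\,\nu[x_{[c,j)}]}{\nu[x_{[i,j)}]}.
\]
Let $I_d$ be the conditional mutual information of $x_0$ and $x_d$ given $x_{[1,d)}$, under $\nu$.

\begin{lemma}\label{lem:info}
Let $i<c<j\le i+6N$ and $\cE=\{x_{[i,j)}\in\W\}$. Then
\begin{equation}\label{eq:Z}
 \E\big(1_{\cE}\,Z(i,c,j)^{-1/2}\big)\le K.
\end{equation}
Moreover $I_d\le K/N$ for $N/2\le d\le3N$.
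\end{lemma}

\begin{proof}
On $\cE$ we have $1/Z\le KW(i,c)W(c,j)$ by~\eqref{eq:upper}. Since $\E W(i,c)=b_{c-i}$, Cauchy--Schwarz gives~\eqref{eq:Z}.

The mutual information of $x_{[i,c)}$ and $x_{[c,j)}$ is $\E\log(1/Z)$. By Jensen's inequality, $\cE$ contributes at most $2\log(1+K)$ to it. On the complement use $1/Z\le1/\nu[x_{[i,j)}]$. The contribution there is at most $\nu(\cE^c)\log(|V|^{6N}/\nu(\cE^c))=O(1)$. Finally, by the chain rule, the mutual information of $x_{[-d,0)}$ and $x_{[0,d)}$ equals $\sum_{-d\le i<0\le j<d}I_{j-i}$, which is at least $dI_d$.
\end{proof}

\section{Limit laws for subshifts}\label{sec:limit}

We now verify C.1 and C.2.

\begin{lemma}\label{lem:C1}
Hypothesis \textup{G} implies \textup{C.1}.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tame} and (T1), we have $p(w)\le K\nu[w]$ for all $w\in\W_{N-1}$ outside a set of $\mu_{N-1}$-measure $o(1)$. The words of length $N$ with a prefix or a suffix in this set have $\mu$-measure $o(a_N)$. Any other minimal forbidden word $eue'$ of length $N$, where $e,e'\in V$, satisfies
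\[
 \alpha^{-N}\mu[eue']\le K\,\frac{p(eu)\,p(ue')}{p(u)}\le K\,\frac{\nu[eu]\,\nu[ue']}{\nu[u]}
\]
by~\eqref{eq:gibbs} and~\eqref{eq:upper}. The last fraction defines a probability on $V^N$. By Pinsker's inequality it is within $\sqrt{2I_{N-1}}$ of the marginal of $\nu$, which gives the forbidden words mass at most $6/N$. So the left side sums over these words to at most $N^{-1/2+o(1)}$. Since $b_N\ge1/C$, the lemma follows.
\end{proof}

Let $\cS$ be the set of powers of $4$ in $[N^{1/20},N^{1/10}]$, so that $|\cS|\asymp\log N$. A bounded non-negative function of $N$ and $s\in\cS$ is \emph{negligible} if its average over $\cS$ tends to zero. Given finitely many negligible functions, we can choose $s=s(N)$ along which they all tend to zero.

For a probability $\rho$ put $\rho_s=\frac1s\sum_{h=0}^{s-1}T_*^{-h}\rho$. The probability $\rho^n=b_n^{-1}W(0,n)\,\nu$ gives $x_{[0,n)}$ the law $\mu_n$. It is tame for $n\le3N$ by Lemma~\ref{lem:tame}, and
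\begin{equation}\label{eq:dens}
 \frac{d\rho^n_s}{d\nu}=\frac1{sb_n}\sum_{i=0}^{s-1}W(i,n+i).
\end{equation}
The next two lemmas are proved in Appendix~\ref{app:scales}. The first says that these weights are determined, up to a common factor, by the symbols near the two ends. The second says that those symbols have a law which does not depend on $n$.

\begin{lemma}\label{lem:local}
Let $N\le n\le2N$ and fix $\eta>0$. Let $\Gamma$ be the event that $x_{[0,n+s)}\in\W$ and that the function
\[
 (i,j)\longmapsto\log\frac{W(i,n+j)}{W(i,4s)\,W(n-3s,n+j)},\qquad 0\le i,j\le s,
\]
has oscillation at most $\eta$. Then $\rho_s(\Gamma^c)$ is negligible for every tame $\rho$.
\end{lemma}

\begin{lemma}\label{lem:univ}
Let $\Pi_n(x)=(x_{[-3s,4s)},\,x_{[n-3s,n+4s)})$. There are probabilities $\omega_s$, depending only on $N$ and $s$, such that $\|(\Pi_n)_*\rho_s^{n+d}-\omega_s\|_1$ is negligible for $N\le n\le2N$ and $d\in\{0,1\}$.
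\end{lemma}

\begin{lemma}\label{lem:C2}
Hypothesis \textup{G} implies \textup{C.2}.
\end{lemma}

\begin{proof}
Put $r_n=b_{n+1}/b_n$. Let $n$ and $n'$ maximise and minimise this ratio on $[N,2N]$. Fix $\eta>0$, and choose $s=s(N)$ so that the quantities in Lemmas~\ref{lem:local} and~\ref{lem:univ} tend to zero for $\rho^n,\rho^{n+1}$ (with $n$) and for $\rho^{n'},\rho^{n'+1}$ (with $n'$).

By~\eqref{eq:dens}, $d\rho^{n+1}_s/d\rho^n_s=R/r_n$, where
\[
 R=\frac{\sum_{i<s}W(i,n+i+1)}{\sum_{i<s}W(i,n+i)}.
\]
On $\Gamma$ we have $|\log(R/\widetilde R)|\le\eta$, where
\[
 \widetilde R=\frac{\sum_{i<s}W(i,4s)\,W(n-3s,n+i+1)}{\sum_{i<s}W(i,4s)\,W(n-3s,n+i)}.
\]
Set $\widetilde R=1$ when either sum vanishes or is undefined. Since $\nu$ is stationary, $\widetilde R=F\circ\Pi_n$ for a function $F$ which does not depend on $n$.

On the set $\Gamma\cap\{\widetilde R>e^{2\eta}r_n\}$ the density $d\rho_s^{n+1}/d\rho_s^n$ is at least $e^\eta$. But both measures give this set the mass $\omega_s(F>e^{2\eta}r_n)+o(1)$. This mass must therefore tend to zero. The same reasoning applies to $\{\widetilde R<e^{-2\eta}r_n\}$, so
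\[
 \omega_s\big(|\log F-\log r_n|\le2\eta\big)\to1.
\]
This also holds with $n'$ in place of $n$. Hence $r_n/r_{n'}\le e^{4\eta}$ for large $N$, and as $\eta$ is arbitrary, $r_n/r_{n'}\to1$. The geometric mean of $r_N,\dots,r_{2N-1}$ is $(b_{2N}/b_N)^{1/N}$, which tends to $1$. Thus $r_N\to1$.
\end{proof}

Combining Lemmas~\ref{lem:C1} and~\ref{lem:C2} with Theorem~\ref{thm:crit}, we obtain our main result.

\begin{theorem}\label{thm:main}
Let $Y\subsetneq\Sigma_A^+$ satisfy \textup{G}, for instance by belonging to one of the classes in Proposition~\ref{prop:classes}. Then $\mu(\Delta_{n+1})/\mu(\Delta_n)\to e^{P_*}$. The process $\tau_n$ converges in law to the marked Poisson process with
\[
 \lambda=1-e^{P_*},\qquad\pi_j=(1-e^{P_*})\,e^{(j-1)P_*},
\]
and $\tau_n^e$ converges in law to the Poisson process with parameter $\lambda$.
\end{theorem}

In the setting of~\cite{CCC}, Lemma~5 of that paper gives $a_n\sim e^{nP_*}\int h_\Delta\,d\mu$, where $h_\Delta$ is the Pianigiani--Yorke density. A change of time scale then recovers Theorems~8 and~9 there. Taking for $\mu$ a uniform Bernoulli measure, we also find that $|\W_{n+1}|/|\W_n|\to e^{h_{\rm top}(Y)}$ for every subshift as in Proposition~\ref{prop:classes}(i).

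The next theorem, proved in Appendix~\ref{app:sharp}, shows that $o(\log n)$ cannot be weakened, even if all words can be joined, and any number at a time.

\begin{theorem}\label{thm:sharp}
Let $f\colon\N\to\N$ be positive and non-decreasing, with $\limsup f(n)/\log n>0$. There are a Bernoulli measure on three symbols and a topologically mixing subshift $Y$ with the following properties. For every $n$, any finite number of words of $Y$ of length at most $n$ can be joined with gap $f(n)$. The process $\tau_n$ does not converge in law.
\end{theorem}

The measure in Theorem~\ref{thm:sharp} depends on $f$. We do not decide whether, for a fixed $\mu$, gaps $c\log n$ with $c$ small enough suffice.

\bigskip
\noindent\textbf{An application.} Let two independent sequences be drawn from H\"older equilibrium states on a full shift with at least two symbols. Exact matches between them were treated in~\cite{CCC}; here we allow mismatches. Fix $0<\delta<1$ and a non-decreasing function $h\ge1$ with $h(l)=o(\log l)$. Say that a window \emph{matches} if, for every $l$, each of its subwindows of length $l$ contains at most $\delta l+h(l)$ mismatches. The matching windows are the words of a proper subshift $Y$ of the product shift.

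Join two matching windows of length at most $n$ by $g=\lceil2h(n)/\delta\rceil$ equal pairs. A subwindow of length $l$ meeting both then has at most $\delta(l-g)+2h(n)\le\delta l$ mismatches, so the joined window matches. By Theorem~\ref{thm:main}, the starting times of the matching windows of length $n$ obey the geometric law.

\appendix

\section{Averaging over scales}\label{app:scales}

Put $t=\lfloor N^{1/5}\rfloor$ and $\ell(i,j)=\log\nu[x_{[i,j)}]$. For large $N$ we have $k<s$ and $9s\le t$ for all $s\in\cS$. We begin with three estimates. The second uses the standard entropy decrement under averaging, and the third the standard square root bound for likelihood ratios.

\begin{alemma}\label{lem:rank}
For $N\le n\le2N$ and tame $\rho$, the quantity
\[
 \max_{|i|,|j|\le t}\big|\ell(i,n+j)-\ell(i,n)-\ell(0,n+j)+\ell(0,n)\big|
\]
tends to zero in $\rho$-probability.
\end{alemma}

\begin{proof}
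By telescoping, the maximum is at most a sum of $O(t^2)$ terms $|\Lambda(i,j)|$ with $N/2\le j-i\le3N$, where
\[
 \Lambda(i,j)=\ell(i,j+1)+\ell(i+1,j)-\ell(i,j)-\ell(i+1,j+1).
\]
This is a log-likelihood ratio with mean $I_{j-i}$. The mean of its negative part is at most the total variation distance between the two laws compared. By Pinsker's inequality, $\E|\Lambda|\le I_{j-i}+\sqrt{2I_{j-i}}$. Lemma~\ref{lem:info} now shows that the maximum has $\nu$-expectation at most $N^{2/5-1/2+o(1)}$.
\end{proof}

\begin{alemma}\label{lem:shift}
Let $\xi$ be a probability invariant under an invertible map $T$, and let $\rho\prec\xi$. For every fixed $j\in\Z$, the quantity $\|\rho_s-T_*^{js}\rho_s\|_1$ is negligible.
\end{alemma}

\begin{proof}
We may assume that $\rho\le K\xi$ and $j=-1$. Let $H(s)\in[0,\log K]$ be the relative entropy of $\rho_s$ with respect to $\xi$. We have $\rho_{2s}=\frac12(\rho_s+T_*^{-s}\rho_s)$. Hence $H(s)-H(2s)$ is the mean of the relative entropies of $\rho_s$ and $T_*^{-s}\rho_s$ with respect to $\rho_{2s}$. By Pinsker's inequality,
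\[
 H(s)-H(2s)\ge\tfrac18\|\rho_s-T_*^{-s}\rho_s\|_1^2.
\]
Over all powers of two, the left side sums to at most $\log K=o(|\cS|)$.
\end{proof}

\begin{alemma}\label{lem:mart}
Let $\rho$ be tame, fix $\eta>0$, and let $q_s\in[1,2N]$ be non-decreasing in $s\in\cS$. Then
\[
 \rho\Big(\osc_{-3s\le i\le-s}\big(\ell(i,q_s)-\ell(i,0)\big)>\eta\Big)
\]
is negligible.
\end{alemma}

\begin{proof}
Order the intervals $[i,q_s)$, for $s\in\cS$ and $-3s\le i\le-s$, by inclusion. Along this chain the variables $Z(i,0,q_s)$ form a positive $\nu$-supermartingale $Z_0,\dots,Z_m$ with $\E Z_0\le1$. Indeed, they are the likelihood ratios of a fixed product measure with respect to $\nu$ on increasing $\sigma$-algebras. The oscillation in the statement is that of $\log Z$ on the part of the chain belonging to $s$.

Starting at time $0$, stop each time $\log Z$ has moved by more than $\eta/2$ since the previous stop, and let $U$ be the number of these moves. Every $s$ with oscillation greater than $\eta$ contributes at least one to $U$. Make a last stop at time $m$, and let $u_1,u_2,\dots$ be the ratios of $Z$ between successive stops. Since $\sqrt u\,\cosh(\frac12\log u)=(1+u)/2$, optional stopping gives
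\[
 \E\big(Z_m^{1/2}\cosh(\eta/4)^U\big)\le\E\Big(Z_0^{1/2}\prod_l\frac{1+u_l}2\Big)\le1.
\]
Let $\cE=\{x_{[-N,2N)}\in\W\}$. By~\eqref{eq:Z} and Cauchy--Schwarz,
\[
 \E\big(1_{\cE}\cosh(\eta/4)^{U/2}\big)\le K.
\]
Together with~\eqref{eq:upper}, this shows that for each $\delta>0$ there is $c>0$ with $\nu(U>\delta\log N)\le N^{-c}$ for large $N$. So the proportion of $s\in\cS$ with oscillation greater than $\eta$ tends to zero in $\rho$-probability, and hence in mean.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
The measures $\rho_s$ are tame uniformly in $s$. Thus $x_{[0,n+s)}\in\W$ with $\rho_s$-probability $1-o(1)$. On this event, the last inequality in~\eqref{eq:gibbs} shows that the factors $p$ contribute $O(\gamma^{s})$ to the oscillation. For the factors $\nu$, Lemma~\ref{lem:rank} reduces the problem to
\[
 \osc_{0\le i\le s}\big(\ell(i,n)-\ell(i,4s)\big)\quad\text{and}\quad
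 \osc_{0\le j\le s}\big(\ell(0,n+j)-\ell(n-3s,n+j)\big).
\]
We must show that each exceeds any fixed $\eta'>0$ with negligible $\rho_s$-probability.

For the first, Lemma~\ref{lem:shift} lets us replace $\rho_s$ by $T_*^{-2s}\rho_s$. This is the average of $T_*^a\rho$ over $-3s<a\le-2s$. For each $s$ take the $a$ giving the largest probability, and put $q_s=a+4s\in(s,2s]$. We have to bound, under $\rho$, the oscillation over $i\in[a,a+s]\subset[-3s,-s]$ of
\begin{multline*}
 \ell(i,n+a)-\ell(i,q_s)=\big(\ell(i,n+a)-\ell(i,n)\big)\\
 +\big(\ell(i,n)-\ell(i,0)\big)-\big(\ell(i,q_s)-\ell(i,0)\big).
\end{multline*}
Lemma~\ref{lem:rank} handles the first term. Lemma~\ref{lem:mart} handles the other two, the second with the constant sequence $n$.

For the second oscillation use $T_*^{2s}\rho_s$, so that $s<a\le2s$. The function to be controlled under $\rho$ is now $\ell(a,n+j)-\ell(n-q_s,n+j)$, where $j\in[a,a+s]\subset[s,3s]$ and $q_s=3s-a\in[s,2s)$. This is the mirror image of the first case, with the site $n$ in place of $0$. The proof of Lemma~\ref{lem:mart} is unchanged by this reflection.
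\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:univ}]
Let $x$ have law $\rho^{n+d}$ and put $y=T^nx$. Let $z,z',z''$ be words of law $\mu_t$, independent of each other and of $x$. Place $z$ on $[k+1,k+1+t)$, $z'$ on $[-k-t,-k)$ and $z''$ on $[-t,0)$. Write $\sqcup$ for the union of configurations on disjoint sets of sites. Let $\sigma^0,\sigma^1,\sigma^2$ be the laws of the pairs
\[
 (x_{[-t,t)},\ y_{[-t,t)}),\qquad
 (x_{[-t,t)},\ y_{[-t,d)}\sqcup z),\qquad
 (z'\sqcup x_{[0,t)},\ z''\sqcup z).
\]

We claim that $\sigma^i\prec\nu\times\nu$ on the occupied sites. For $u,v\in V^{2t}$, summing~\eqref{eq:upper} over the intermediate word gives
\[
 \nu\big(x_{[-t,n+t)}\in\W,\ x_{[-t,t)}=u,\ y_{[-t,t)}=v\big)\le Kp(u)p(v).
\]
Since $\rho^{n+d}$ is tame, $\sigma^0\prec p\times p$. By summing out symbols and using independence, each $\sigma^i$ is $\prec$ the product of the weights $p$ of its constituent words. These products have mass at most $K$.

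Next, each of the six components has a tame law. For $x_{[-t,t)}$ and $y_{[-t,t)}$ this is the tameness of $\rho^{n+d}$. For the others it follows from Lemma~\ref{lem:tame}. Indeed, $x_{[0,t)}$ and $y_{[-t,d)}$ are a prefix and a suffix of a word of law $\mu_{n+d}$, and all the gaps have length $k$ or $k+1$. The claim now follows from (T2).

Fill in the unoccupied sites using the conditional law under $\nu\times\nu$, and arbitrarily where this is undefined. We get probabilities on $V^{\Z}\times V^{\Z}$, still denoted $\sigma^i$, with $\sigma^i\prec\nu\times\nu$. Consider the laws of the pair under $\sigma_s^i$ on the windows
\[
 [-8s,-s),\qquad[-3s,4s),\qquad[2s,9s),
\]
and call them the left, central and right laws. By Lemma~\ref{lem:shift} for $T\times T$, these three laws differ negligibly for each $i$.

The left law involves only the sites $[-9s,-s)$ of $\sigma^i$, and the right law only the sites $(s,9s)$. So $\sigma_s^0$ and $\sigma_s^1$ have the same left law, while $\sigma_s^1$ and $\sigma_s^2$ have the same right law. The left law of $\sigma_s^2$ involves only $z'$ and $z''$, and we take it as $\omega_s$. The central law of $\sigma_s^0$ is $(\Pi_n)_*\rho_s^{n+d}$, which completes the proof.
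\end{proof}

\section{Failure at logarithmic gaps}\label{app:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Choose $c>0$ with $f(h)\ge3c\log h$ for infinitely many $h$. Give the symbols $0,1,*$ the probabilities $\frac12,\frac12-\eps,\eps$, where $0<\eps\le\frac16$ is so small that
\begin{equation}\label{eq:eps}
 c\log\frac1{2\eps}>2,\qquad\sum_{j\ge1}\min\{4\eps\,3^{j+1},(2/3)^j\}<\frac18.
\end{equation}
We shall choose inductively a rapidly increasing sequence $h_1,h_2,\dots$ among those integers $h$. Put $g_0=0$ and $g_r=\lceil c\log h_r\rceil$; we may assume that $2g_r+1\le f(h_r)$ and $2g_r\le h_r$. Let $l_r$ be the power of two in $[2h_r,4h_r)$, and let $n_r=l_r^2$.

Call a word \emph{$r$-even} if, for some translate of the grid $l_r\Z$, every cell contained in the word has an even number of zeros. \emph{Rule $r$} forbids the words of length $n_r$ which begin and end with $0$, do not contain $*^{g_r}$, and are not $r$-even. Let $Y\subset\{0,*\}^{\N}$ be defined by all the rules.

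Padding with $*$ creates no forbidden word. Hence $TY=Y$, and $\W$ consists of all words on $\{0,*\}$ with no forbidden subword. Since $g_r=O(\log n_r)$, for any $u,v\in\W$ we have $u*^gv\in\W$ for all large $g$. So $Y$ is mixing. It contains $0^\infty$, so $\alpha\ge\frac12$.

\smallskip
\emph{Gluing.} Take finitely many words of length at most $n$, separated by gaps of length $f(n)$. Let $r\ge1$ be minimal with $f(n)\le2g_r$. Then $n<h_r$, so $n+f(n)\le l_r$. Fill each gap with $*$, except for one central site. Every cell of $l_r\Z$ contained in the concatenation includes a central site. We can therefore assign $0$ or $*$ to the central sites so that all these cells have an even number of zeros.

For $r'\ge r$ we have $l_r\mid l_{r'}$, so every subword is $r'$-even. For $r'<r$, each central site is flanked by $*^{g_{r'}}$ on both sides. A subword of length $n_{r'}$ which begins and ends with $0$ then either lies inside one of the given words or contains $*^{g_{r'}}$. So no rule is violated.

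\smallskip
\emph{Choice of $h_r$.} Let $Y'$ be the mixing shift of finite type given by the rules before $r$, and mark its quantities with a prime. By Perron--Frobenius, $a_i'$ is asymptotic to a positive constant times $(\alpha')^i$, and $\alpha'\ge\frac12$. Write $n=n_r$. A word of law $\mu_n'$ contains $*^{g_r}$ with probability at most $C'n(2\eps)^{g_r}$, where $C'$ depends only on $Y'$. By~\eqref{eq:eps} this tends to zero as $h_r\to\infty$.

Put $g=g_{r-1}$. In a word of $Y'$, any stretch of length $2g+1$ may be replaced by $*^g0*^g$ or by $*^{2g+1}$. Conditionally on all other symbols, a cell thus has either parity with probability at least $\eps^{2g+1}$. The probability of being $r$-even is therefore at most $l_r(1-\eps^{2g+1})^{l_r-1}$, which also tends to zero.

We have $a_i=a_i'$ for $i<n$, and $a_n'\le a_{n-1}$. So we can take $h_r$ so large that $a_{n-j-2}\le3^{j+1}a_{n-1}$ for $j\le r$, and
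\[
 \Delta_n\subset\{x_0=*\}\cup\{x_{n-1}=*\}\cup R_r,\qquad\mu(R_r)\le a_{n-1}/r.
\]

\smallskip
\emph{Non-convergence.} Fix $j\ge1$ and let $n=n_r$ with $r$ large. Suppose that $x$ and $T^jx$ both lie in $\Delta_n\setminus R_r$. Then one of $x_0,x_{n-1}$ is $*$, one of $x_j,x_{n+j-1}$ is $*$, and $x_{[j+1,n-1)}\in\W$. These conditions involve disjoint sites, so
\[
 \mu(\Delta_n\cap T^{-j}\Delta_n)\le2\mu(R_r)+4\eps^2a_{n-j-2}.
\]
Since $a_n\ge\eps a_{n-1}$, the right side is at most $(4\eps\,3^{j+1}+o(1))a_n$. For all $j$, the left side is also at most $(2/3)^{\min(j,n)}a_n$, because $Y$ omits the symbol $1$. By~\eqref{eq:mom}, \eqref{eq:eps} and dominated convergence, for large $r$ we get
\[
 \sum_j\kappa_{n_r}(j)\ge1-\sum_jj(j-1)\kappa_{n_r}(j)\ge\frac34.
\]
A limit of $\tau_n$ would thus have $\lambda\ge\frac34>1-\alpha$, contradicting Theorem~\ref{thm:marks}(i).
\end{proof}

\section{Prescribing the marks}\label{app:marks}

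For targets which are not invariant, cluster size distributions have been prescribed in~\cite{CFF}. Here invariance imposes~\eqref{eq:haz}, and we show that it imposes no other closed condition.

\begin{proof}[Proof of Theorem~\ref{thm:marks}\textup{(ii)}]
Let $\Theta$ take the value $g\ge1$ with probability $(1-\alpha)\alpha^{g-1}$. Fix a large $J$. Independently of $\Theta$, form a random set containing all $j>J$, and containing each $j\le J$ independently with probability $\pi_j/((1-\alpha)\sum_{i\ge j}\pi_i)$. Let $\psi$ be its increasing enumeration. For $j\le J$, the probability that $\psi(\Theta)=j$ given $\psi(\Theta)\ge j$ is $\pi_j/\sum_{i\ge j}\pi_i$. So the law of $\psi(\Theta)$ agrees with $\pi$ on $[1,J]$.

Approximating the weights of this finite mixture by rationals, we see that it suffices to approximate the uniform mixture of the laws of $\psi_1(\Theta),\dots,\psi_R(\Theta)$. Here each $\psi_r$ is a fixed strictly increasing function with $\psi_r(g)-g$ eventually constant.

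Consider one such $\psi$, and put
\[
 D=\{(I-h,\ I-g+1+h): g\ge1,\ 0\le h<\psi(g)\}\subset\Z^2.
\]
This set has $\psi(g)$ points on the line $i+j=2I-g+1$ and none with $i+j>2I$. It is closed under decreasing either coordinate, and it consists of the points lying below a finite set $F$ of maximal elements. Take $I$ so large, and the same for all $\psi_r$, that the elements of $F$ have positive coordinates. These coordinates are then at most $2I$.

Give $0,*,1$ the probabilities $\alpha,\eps,1-\alpha-\eps$, with $\eps$ small. Let $Y_\psi$ be the subshift whose words are the subwords of
\[
 *^h\,v\,0^m\,w\,*^h,\qquad h,m\ge0,\quad(|v|,|w|)\in F,
\]
where $v$ and $w$ are otherwise arbitrary. Let $\Delta_n^h\subset\Delta_n$ be the target obtained with a fixed $h$. Counting padding symbols gives
\begin{equation}\label{eq:pad}
 \mu(\Delta_n\setminus\Delta_n^h)\le C_1\alpha^n\sum_{l>h}(l+1)(\eps/\alpha)^l,
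\end{equation}
with $C_1$ independent of $n$, $h$ and $\eps$.

Fix $h$ and let $n$ be large. Each visit to $\Delta_n^h$ is attached to a maximal run of zeros of length $n-d$, for some integer $d\le4I+2h$. Such a run starts at a given site with probability $(1-\alpha)^2\alpha^{n-d}$. The number of visits attached to it depends only on $d$ and on the $2I+h$ symbols on either side, and not on $n$. The probability that two such runs affect a block of length $L$, or that one comes within distance $n$ of its ends, is $o(L\alpha^n)$. Hence, if $S$ counts the visits to $\Delta_n^h$ in a block, $\mu(S=j)/(L\alpha^n)$ converges for each $j\ge1$. Also $\alpha^{-n}\mu(\Delta_n^h)$ is eventually constant.

When $h=0$, consider a window of length $n$ which extends $i$ sites beyond the run on the left and $j=d-i$ sites on the right; negative values are allowed. It is a visit exactly when $(i,j)\in D$. A run with $d=2I-g+1$ therefore produces $\psi(g)$ visits. The limit for $h=0$ is thus $(1-\alpha)\alpha^{-2I}$ times the law of $\psi(\Theta)$.

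Changing the target on a set of measure $\delta\alpha^n$ changes the sequence $\mu(S=j)/(L\alpha^n)$, $j\ge1$, by at most $2\delta$ in $\ell^1$. By~\eqref{eq:pad}, the limits therefore exist for $\Delta_n$ itself, and they are within $O(\eps)$ of those for $h=0$. Likewise $\alpha^{-n}a_n$ has a positive finite limit, so $e^{P_*}=\alpha$.

Finally take the product of $R$ copies of this Bernoulli shift. Let $Y$ consist of the points whose $r$-th component lies in $Y_{\psi_r}$ for at least one $r$. Two components have visits in the same block with probability $O(L^2\alpha^{2n})$, so the limits found above add. By Lemma~\ref{lem:lap}, $\tau_n$ converges, and its mark distribution is within $O(\eps)$ of the required mixture.
\end{proof}

\end{document}
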